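# A parity proof of the Mehdi–Pandžić embedding formula for twisted Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a reductive subgroup $L\subset G$ act transitively, with compact stabilizer, on a semisimple symmetric space $G/H$. For triples $(G,H,L)$ of type S, Mehdi and Pandžić expressed the twisted Dirac operator of $G/H$ through Dirac operators of smaller spaces and Kostant's cubic element. We give a short, self-contained proof in which a parity argument replaces their computation of the cubic term.

## 1. Known results and what is new

The embedding formula is the main theorem of Mehdi and Pandžić [MP, §5]. We refer throughout to the arXiv version of that paper. The scalar analogue, for the Casimir operator, is treated by Mehdi and Olbrich [MO1, MO2]. The only proof of the Dirac formula that I know is the original one, which has two steps.

The first step is a substitution that removes derivatives along $H$. It leaves behind an element $a$ of a Clifford algebra. We keep this step.

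The second step, which is the substance of the theorem, shows that $a=-2c$, where $c$ is the cubic element. In [MP] the spin action of $\mathfrak h$ is expanded in a basis, so that $a$ becomes a triple sum. A separate lemma converts the coefficients of this sum into structure constants of $\mathfrak l$. That lemma rests on an eight-term expansion of $\langle[X,Y],Z\rangle$ on the eigenspaces of the form $\langle\sigma\,\cdot,\cdot\rangle$. Finally $c$ is expanded and the two sums are compared.

**What is new is the proof of the second step.** The elements $a$ and $c$ are odd and fixed by the Cartan involution. By parity, such elements are determined by their anticommutators with *compact* vectors. For $a$ and $c$, each of these anticommutators takes one line to find. The formula for the spin action, the triple sum and the trilinear lemma are no longer needed. Describing Clifford elements by their contractions is a standard technique, used for the cubic element by Kostant [K]. The point here is that the compact contractions suffice, and that in those directions $\sigma$ is just $-1$.

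Section 2 states the theorem and Section 3 proves it, using no lemma of [MP]. The last two sections match our statement with theirs and are not used in the proof. Section 4 checks that our hypotheses lose no case. Section 5 interprets the summands on the fibration $L/L\cap H\to L/L\cap K$. It also settles an ambiguity in the meaning of the fibre operator in [MP].

## 2. The statement

### Triples

Let $G$ be a connected semisimple Lie group with finite centre and Killing form $\langle\,,\rangle$. Let $\theta$ be a Cartan involution with fixed group $K$. Let $G/H$, with $H$ connected, be a symmetric space whose involution $\sigma$ commutes with $\theta$. Write
$$\mathfrak g=\mathfrak k\oplus\mathfrak s=\mathfrak h\oplus\mathfrak q$$
for the two eigenspace decompositions.

Let $L$ be a closed, connected, $\theta$-stable subgroup that acts transitively on $G/H$, with $L\cap H$ compact. Put $\mathfrak p=\mathfrak l\cap\mathfrak s$, and let $\mathfrak v$ be the orthogonal complement of $\mathfrak l\cap\mathfrak h$ in $\mathfrak l\cap\mathfrak k$. Then
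$$\mathfrak l=(\mathfrak l\cap\mathfrak h)\oplus\mathfrak q_{\mathfrak l},\qquad \mathfrak q_{\mathfrak l}=\mathfrak v\oplus\mathfrak p .$$

The properties of type S that we use are:

* **(S1)** $\sigma=-1$ on $\mathfrak v$.
* **(S2)** $\mathfrak s=\mathfrak p\oplus\sigma\mathfrak p$, and this sum is orthogonal.

In [MP] they are taken as known, in the form $\lambda=-1$, $\mu=0$ and $\rho^+(\mathfrak l\cap\mathfrak s)=\mathfrak h\cap\mathfrak s$. We verify them in Section 4.

For $T\in\mathfrak p$ put
$$T^\pm=\tfrac1{\sqrt2}(T\pm\sigma T).$$
By (S2), the maps $T\mapsto T^+$ and $T\mapsto T^-$ are isometries of $\mathfrak p$ onto $\mathfrak h\cap\mathfrak s$ and $\mathfrak q\cap\mathfrak s$. With (S1), it follows that
$$\rho^-:\mathfrak q_{\mathfrak l}\to\mathfrak q,\qquad Z+T\mapsto Z+T^-\qquad(Z\in\mathfrak v,\ T\in\mathfrak p)$$
is an isometry. It is onto by transitivity, and it commutes with $\theta$ and with $L\cap H$.

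Fix orthogonal bases $(Z_j)$ of $\mathfrak v$ and $(T_k)$ of $\mathfrak p$ with $\langle Z_j,Z_j\rangle=-1$ and $\langle T_k,T_k\rangle=1$. Let $(e_i)$ be their union, and put $\varepsilon_i=\langle e_i,e_i\rangle$.

### The Clifford algebra

As in [MP], use $\rho^-$ to identify the Clifford algebras of $\mathfrak q_{\mathfrak l}$ and $\mathfrak q$. Call this algebra $C$ and write $\gamma(X)$ for its generators. With $\{x,y\}=xy+yx$, we have
$$\{\gamma(X),\gamma(Y)\}=\langle X,Y\rangle\quad(X,Y\in\mathfrak q_{\mathfrak l}),\qquad \gamma(T^-)=\gamma(T)\quad(T\in\mathfrak p).$$
The *monomials* $\gamma(e_{i_1})\cdots\gamma(e_{i_r})$ with $i_1<\dots<i_r$ form a basis of $C$. The involution $\theta$ acts on $C$ as the automorphism that fixes each $\gamma(Z_j)$ and negates each $\gamma(T_k)$.

The spin action of $X\in\mathfrak h$ is the unique linear combination $\alpha(X)$ of monomials of degree two such that
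$$[\alpha(X),\gamma(Y)]=\gamma([X,Y])\qquad(Y\in\mathfrak q).\tag{1}$$
By uniqueness, $\theta(\alpha(X))=\alpha(\theta X)$. For the same reason, $\alpha$ restricts on $\mathfrak l\cap\mathfrak h$ to the spin action of the pair $(\mathfrak l,\mathfrak l\cap\mathfrak h)$. The cubic element of that pair is
$$c=\tfrac16\sum_{i,j,k}\varepsilon_i\varepsilon_j\varepsilon_k\,\langle[e_i,e_j],e_k\rangle\,\gamma(e_i)\gamma(e_j)\gamma(e_k).\tag{2}$$

### The operators

Let $S$ be a spin module for $C$. Let $(\beta,E)$ be a finite-dimensional $\mathfrak h$-module such that the action $\alpha+\beta$ on $S\otimes E$ integrates to a representation $\tau$ of $H$. We omit identity tensor factors.

Sections of the twisted spin bundle on $G/H$ are smooth maps $f:G\to S\otimes E$ with $f(gh)=\tau(h)^{-1}f(g)$. Restriction to $L$ identifies them with the sections over $L/L\cap H$. The embedding $\imath$ of invariant differential operators is defined by
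$$\imath(D)(f|_L)=(Df)|_L.$$

Put $R(X)f(g)=\frac{d}{dt}\big|_{t=0}f(g\exp tX)$. The operators in the theorem are
$$
\begin{aligned}
D_{L\cap K/L\cap H}(E)=D_{\mathfrak v}&:=-\sum_j\gamma(Z_j)R(Z_j),\\
D_{L/L\cap K}(\widetilde E)=D_{\mathfrak p}&:=\sum_k\gamma(T_k)R(T_k),\\
D_{\mathfrak h,\mathfrak h\cap\mathfrak k}(E)=D_{\mathfrak h}&:=\sum_k\gamma(T_k)\beta(T_k^+),\\
D_{L/L\cap H}(E)&:=D_{\mathfrak v}+D_{\mathfrak p}-c,\\
D_{G/H}(E)&:=D_{\mathfrak v}+\sum_k\gamma(T_k)R(T_k^-).
\end{aligned}
$$
These are the expressions used in the proof in [MP, §5]. The operator $D_{\mathfrak h}$ is the algebraic Dirac operator of $(\mathfrak h,\mathfrak h\cap\mathfrak k)$, with $\mathfrak h\cap\mathfrak s$ identified with $\mathfrak p$ through $T\mapsto T^+$. The notation $\widetilde E$ is explained in Section 5. All the sums are independent of the chosen bases, and hence are $L\cap H$-invariant.

**Theorem** (Mehdi–Pandžić). *Assume* (S1) *and* (S2). *Then*
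$$
\begin{aligned}
\imath(D_{G/H}(E))
&=\sqrt2\,D_{L/L\cap K}(\widetilde E)+D_{L\cap K/L\cap H}(E)-2c+D_{\mathfrak h,\mathfrak h\cap\mathfrak k}(E)\\
&=\sqrt2\,D_{L/L\cap H}(E)+(1-\sqrt2)\,D_{L\cap K/L\cap H}(E)+(\sqrt2-2)\,c+D_{\mathfrak h,\mathfrak h\cap\mathfrak k}(E).
\end{aligned}
$$

In this form the theorem does not need the assumption of [MP] that $\dim\mathfrak p$ is even.

## 3. The proof

The Clifford relations give the following *deletion rule*. The map $\{\gamma(e_i),\cdot\}$ kills every odd monomial that does not contain $\gamma(e_i)$. Any other odd monomial is, up to sign, $\gamma(e_i)y$ with $y$ a monomial not containing $\gamma(e_i)$, and $\{\gamma(e_i),\gamma(e_i)y\}=\varepsilon_i y$.

**Parity Lemma.** *An odd, $\theta$-invariant element of $C$ that anticommutes with $\gamma(\mathfrak v)$ is zero.*

*Proof.* By the deletion rule, none of its monomials contains a $\gamma(Z_j)$. So each is a product of an odd number of the $\gamma(T_k)$. Hence $\theta$ both fixes and negates the element. ∎

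*Proof of the Theorem.* A section $f$ satisfies $R(X)f=-(\alpha(X)+\beta(X))f$ for $X\in\mathfrak h$. Substituting $T_k^-=\sqrt2\,T_k-T_k^+$ therefore gives
$$D_{G/H}(E)f=(\sqrt2\,D_{\mathfrak p}+D_{\mathfrak v}+a+D_{\mathfrak h})f,\qquad a:=\sum_k\gamma(T_k)\,\alpha(T_k^+).$$
The right side differentiates only along $\mathfrak l$. So the first formula follows once we show that $a+2c=0$.

Both $a$ and $c$ are odd. Both are $\theta$-invariant, since $\theta$ negates both factors in each term of $a$ and preserves the 3-form that defines $c$. By the Parity Lemma, it suffices to show that $a+2c$ anticommutes with $\gamma(Z)$ for every $Z\in\mathfrak v$.

Since $\sigma Z=-Z$, we have $[T^+,Z]=[T,Z]^-$. As $\gamma(Z)$ anticommutes with $\gamma(T_k)$, equation (1) gives
$$\{\gamma(Z),a\}=\sum_k\gamma(T_k)\,[\alpha(T_k^+),\gamma(Z)]=-\sum_k\gamma(T_k)\,\gamma([Z,T_k]).\tag{3}$$
By (S1) again, $[Z,\mathfrak v]$ lies in $\mathfrak l\cap\mathfrak h$, which is orthogonal to $\mathfrak q_{\mathfrak l}$. So the deletion rule applied to (2) gives
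$$\{\gamma(Z),c\}=\tfrac12\sum_{k,m}\langle[Z,T_k],T_m\rangle\,\gamma(T_k)\gamma(T_m)=\tfrac12\sum_k\gamma(T_k)\,\gamma([Z,T_k]).\tag{4}$$
Thus $\{\gamma(Z),a+2c\}=0$, which proves the first formula. The second follows on substituting $D_{\mathfrak p}=D_{L/L\cap H}(E)-D_{\mathfrak v}+c$. ∎

## 4. The hypotheses lose no case

### They hold for the triples of type S

Suppose that $\mathfrak l$ is the fixed algebra of an involution $\eta$ of $\mathfrak g$ that commutes with $\theta$ and satisfies
$$\sigma\eta=\theta\eta\sigma.\tag{5}$$
On $\mathfrak k$ the involutions $\sigma$ and $\eta$ commute. So $\sigma$ preserves $\mathfrak l\cap\mathfrak k$, and its $(-1)$-eigenspace there is $\mathfrak v$. This is (S1). On $\mathfrak s$ they anticommute. So $\sigma$ exchanges the two eigenspaces of $\eta$ in $\mathfrak s$, which are $\mathfrak p$ and its orthogonal complement. This is (S2).

Relation (5) is symmetric in $\sigma$ and $\eta$. It holds in all five families of type S listed in [MP, §2].

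* For $(G'\times G',\ \Delta G',\ G'\times K')$, take $\sigma(X,Y)=(Y,X)$ and $\eta(X,Y)=(X,\theta'Y)$, where $\theta'$ is the Cartan involution of $G'$. Both sides of (5) send $(X,Y)$ to $(\theta'Y,X)$.

* For $\mathfrak g=\mathfrak{so}(2,2n)$ or $\mathfrak{su}(2,2n)$, the involution $\theta$ is conjugation by $Q=\operatorname{diag}(-1,-1,1,\dots,1)$. Let $P=\operatorname{diag}(-1,1,\dots,1)$, and let $J$ be block diagonal with blocks $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Since $PJ=QJP$, the involutions $X\mapsto PXP$ and $X\mapsto J\bar XJ^{-1}$ satisfy (5). Their fixed algebras are $\mathfrak{so}(1,2n)$ and $\mathfrak u(1,n)$ in the orthogonal case, and $\mathfrak s(\mathfrak u(1)\oplus\mathfrak u(1,2n))$ and $\mathfrak{sp}(1,n)$ in the unitary case. Taking the two involutions in either order gives the other four families.

In the two unitary families, the group printed as $SU(1,2n)$ in [MP] has to be read as $S(U(1)\times U(1,2n))$. Without its central circle it is not a symmetric subgroup, so it cannot serve as $H$. When it serves as $L$, the circle is needed for $L\cap K$ to be $\sigma$-stable, as [MP] require.

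### They are necessary

Suppose the formula of the Theorem holds for some transitive triple, with $\mathfrak q_{\mathfrak l}$ identified isometrically with $\mathfrak q$, and $\mathfrak p$ with $\mathfrak h\cap\mathfrak s$. The square of the principal symbol of each side determines a quadratic form on $\mathfrak q_{\mathfrak l}$. Equating these forms at $X=Z+T$ gives
$$\tfrac12\langle X,X\rangle-\tfrac12\langle X,\sigma X\rangle=\langle Z,Z\rangle+\tfrac12\langle T,T\rangle .$$
The left side here is the metric of $G/H$.

Taking $T=0$ shows that $Z+\sigma Z\in\mathfrak k$ has norm zero, which is (S1). Taking $Z=0$ and polarizing gives $\mathfrak p\perp\sigma\mathfrak p$. Finally, $\mathfrak s=\mathfrak p\oplus(\mathfrak h\cap\mathfrak s)$ by transitivity and the compactness of $L\cap H$. So $\dim\mathfrak s=2\dim\mathfrak p$, and (S2) follows.

## 5. The summands on the fibration over $L/L\cap K$

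Assume now, as in [MP], that $\dim\mathfrak p$ is even. Then $S=S_{\mathfrak p}\otimes S_{\mathfrak v}$, with the graded tensor product action. Let $\widetilde E$ be the space of sections over $L\cap K/L\cap H$ of the bundle with fibre $S_{\mathfrak v}\otimes E$.

Let $\kappa:L\cap K\to\operatorname{Spin}(\mathfrak p)\subset C$ lift the adjoint action on $\mathfrak p$. If necessary, pass to a double cover of $L$ and to the preimages of its subgroups. The values of $\kappa$ commute with $\gamma(\mathfrak v)$, and
$$d\kappa(X)=-\tfrac12\sum_k\gamma(T_k)\gamma([X,T_k]).$$
In [MP], sections over $L/L\cap H$ are identified with sections over $L/L\cap K$ with fibre $S_{\mathfrak p}\otimes\widetilde E$ by
$$(\Phi f)(l)(u)=\kappa(u)f(lu)\qquad(l\in L,\ u\in L\cap K).$$
Let $D_{\rm base}$ be $\sum_k\gamma(T_k)R(T_k)$ acting in the variable $l$. Let $D_{\rm fib}$ be $-\sum_j\gamma(Z_j)R(Z_j)$ acting in the variable $u$.

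**Proposition.** *We have $D_{\rm base}\Phi=\Phi D_{\mathfrak p}$ and $D_{\rm fib}\Phi=\Phi\,(D_{\mathfrak v}-c)$.*

*Proof.* Put $T_k'=\operatorname{Ad}(u^{-1})T_k$. Then
$$(D_{\rm base}\Phi f)(l)(u)=\kappa(u)\sum_k\gamma(T_k')\,(R(T_k')f)(lu).$$
This gives the first identity, because $(T_k')$ is again an orthonormal basis of $\mathfrak p$.

The Leibniz rule gives $D_{\rm fib}\Phi=\Phi(D_{\mathfrak v}-b)$, where $b=\sum_j\gamma(Z_j)\,d\kappa(Z_j)$. The element $b$ is odd and $\theta$-invariant. By (4), for $Z\in\mathfrak v$,
$$\{\gamma(Z),b\}=-d\kappa(Z)=\{\gamma(Z),c\}.$$
So $b=c$ by the Parity Lemma. ∎

Adding the two identities recovers the known decomposition of the cubic Dirac operator in stages [HPR, §5], [MZ].

The first identity shows that $D_{\mathfrak p}$ is the Dirac operator of $L/L\cap K$ twisted by $\widetilde E$, as its name indicates.

The second identity calls for care. In [MP] the operator $D_{L\cap K/L\cap H}(E)$ is said to act on $\widetilde E$, but the expression used for it in their proof is $D_{\mathfrak v}$. Their constants are correct for $D_{\mathfrak v}$, and that is the Theorem above. If one means instead the intrinsic fibre operator $F=\Phi^{-1}D_{\rm fib}\Phi$, then $D_{\mathfrak v}=F+c$, and the same theorem reads
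$$
\begin{aligned}
\imath(D_{G/H}(E))&=\sqrt2\,D_{L/L\cap K}(\widetilde E)+F-c+D_{\mathfrak h,\mathfrak h\cap\mathfrak k}(E)\\
&=\sqrt2\,D_{L/L\cap H}(E)+(1-\sqrt2)\,F-c+D_{\mathfrak h,\mathfrak h\cap\mathfrak k}(E).
\end{aligned}
$$
With that convention, the coefficient of $c$ is $-1$ in both formulas.
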